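\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{Frobenius manifolds from linear free divisors:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
De Gregorio, Mond and Sevenheck constructed Frobenius structures on the
unfolding spaces of linear functions on Milnor fibres of linear free divisors.
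We give a short proof of their theorem, for reductive and non-reductive divisors
alike. The Brieskorn lattice is governed by one polynomial. An integration by
parts shows that this polynomial is even or odd, and the good basis, the metric
and the primitive forms are then read off from its roots. The original
hypothesis on the smallest spectral number is not needed.
\end{abstract}

\tableofcontents

\section{Introduction}

This note concerns Frobenius structures attached to a linear function $f$ on a
Milnor fibre $D_t=h^{-1}(t)$ of a linear free divisor $D=h^{-1}(0)\subset\CC^n$.
The model is the mirror of $\PP^{n-1}$, the function $x_1+\dots+x_n$ on the torus
$x_1\cdots x_n=t$, which is covered by the work of Douai and Sabbah
\cite{DS1,DS2}. De Gregorio, Mond and Sevenheck treated arbitrary $D$. Their
main theorem \cite[theorem 5.1]{dGMS} concerns a particular basis of the
Brieskorn lattice of $f_{|D_t}$, and has two parts. If the smallest spectral
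number is simple, every element of this basis is primitive and homogeneous. In
general, the elements belonging to the smallest spectral number are primitive
and homogeneous for the canonical solution of the Birkhoff problem. Either way,
the base of a semi-universal unfolding becomes a Frobenius manifold.

In \cite{dGMS} the basis is found by solving a system of non-linear equations
and running two algorithms. The metric comes from Sabbah's duality theorem for
tame functions, and tameness from Whitney stratifications. When the smallest
spectral number is multiple, the existence of a Frobenius structure also rests
on mixed Hodge theory.

Here the construction follows from two identities. The volume form $\alpha$ of
$D_t$ satisfies a hypergeometric equation in the Brieskorn lattice, and the
polynomial in this equation is even or odd:
\[
\theta^n\,b(\theta\nabla_\theta)\,\alpha=t\,\alpha,
\qquad b(-s)=(-1)^n\,b(s).
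\]
Factoring $b$ solves the Birkhoff problem, and matching opposite roots gives the
metric. As in \cite{DS2,dGMS}, Dubrovin's theorem on semisimple Frobenius
manifolds finishes the construction. This proves the first part of the theorem
with no hypothesis on the spectrum. Sabbah's theory enters only because it
defines the canonical solution named in the second part.

The closest later work is by Sevenheck. For reductive $D$, starting from the
bases of \cite{dGMS}, he wrote down the hypergeometric equation and identified
$b$ with a rescaled Bernstein polynomial of $h$ \cite{Sev1}. He then constructed
the pairing by filtered $\mathcal D$-module duality \cite{Sev2}, using the
symmetry of that polynomial. So the idea of deducing self-duality from the
symmetry of $b$ is his. The symmetry was proved by Granger and Schulze
\cite{GS}, by a Fourier transform argument, for reductive and for regular
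special divisors. Our proof also passes to the dual space, but uses local
semi-invariants twisted by the trace, and needs no such hypothesis. For an
approach through tautological systems see \cite{NS,GoS}. From \cite{DS2,dGMS} we
keep the cyclic shape of the connection, the reduction to powers of $f$, the
computation of the $V$-filtration and the argument for the second part of the
theorem. Shifting the roots of a hypergeometric equation, and viewing it as a
difference equation of rank one, are classical devices \cite{Katz,LS}. All of
these steps are proved below.

Section~\ref{sec:functions} defines $b$ and proves its symmetry; it ends with a
direct proof of tameness. Section~\ref{sec:GM} computes the Brieskorn lattice and
constructs the basis and the pairing. Section~\ref{sec:Frob} contains the
theorem, and section~\ref{sec:ex} two examples.

\section{Linear functions on linear free divisors}\label{sec:functions}

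\subsection{Definitions and critical points}

Let $V=\CC^n$, with $n\geq2$ (for $n=1$ the Milnor fibre is a point). A reduced
hypersurface $D=h^{-1}(0)\subset V$ is a \emph{linear free divisor} if its module
of logarithmic vector fields has a basis of linear fields
$\xi=\sum a_{ij}x_j\partial_{x_i}$. The linear logarithmic fields then form a Lie
algebra $\fg$ of dimension $n$. By Saito's criterion \cite{Sai}, the determinant
of a basis of $\fg$ is a non-zero constant multiple of $h$. Thus $h$ is
homogeneous of degree $n$, and $\fg$ contains the Euler field $E$.

Define two characters of $\fg$ by $\tr\xi=\sum a_{ii}$ and $\xi h=\chi(\xi)h$. A
basis $\xi_1,\dots,\xi_{n-1}$ of $\fg_h:=\ker\chi$ is a frame of the tangent
bundle of $D_t$ for $t\neq0$. A linear form $f$ is \emph{$\mathcal R_h$-finite}
if $h,\xi_1f,\dots,\xi_{n-1}f$ have no common zero other than $0$. We fix such an
$f$, and a number $t\neq0$.

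\begin{lemma}\label{coord}
The forms $f,\xi_1f,\dots,\xi_{n-1}f$ are coordinates on $V$. Modulo the ideal
$J=(\xi_1f,\dots,\xi_{n-1}f)$ we have $h\equiv cf^n$ with $c\neq0$.
\end{lemma}

\begin{proof}
The zero set of $J$ is a non-zero linear subspace meeting $D$ only at $0$. So it
is a line $\CC v$ with $h(v)\neq0$; in particular $f\neq 0$. The vectors
$\xi_1(v),\dots,\xi_{n-1}(v),E(v)=v$ are a basis of $V$, and $f$ vanishes on all
but the last. Hence $f(v)\neq0$, and both statements follow.
\end{proof}

We rescale $h$ so that $c=1$. The Jacobian algebra of $f_{|D_t}$ is then
$\CC[f]/(f^n-t)$. So there are $n$ critical points, all non-degenerate, and the
critical values are the $n$-th roots of $t$.

\subsection{Semi-invariants on the dual space}

Let $y$ be the dual coordinates on $V^\vee$, and regard $f$ as a point of
$V^\vee$. For $q\in\CC[V]$ put $\widehat q=q(-\partial_y)$, and for $\xi$ as above
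put $\xi^\vee=-\sum a_{ij}y_i\partial_{y_j}$. The map $\xi\mapsto\xi^\vee$ is the
dual action of $\fg$. It preserves brackets and reverses the sign of the trace,
and
\begin{equation}\label{fourier}
[\xi^\vee,\widehat q\,]=\widehat{\xi q},\qquad
\xi^\vee|_{y=f}=\widehat{\xi f}.
\end{equation}
(It suffices to check the first formula for $q=x_i$.) By the second formula and
lemma~\ref{coord}, a basis of $\fg$ gives a frame of vector fields near $f$.

A holomorphic germ $u$ at $f$ has \emph{character} $\psi$ if
$\xi^\vee u=\psi(\xi)u$ for all $\xi\in\fg$. Every character $\psi$ of $\fg$
belongs to exactly one germ with $u(f)=1$. Indeed, $d\log u$ has to be the
$1$-form $\xi^\vee\mapsto\psi(\xi)$, and this form is closed because $\psi$
vanishes on brackets. For $s\in\CC$ let $u_s$ be the germ with $u_s(f)=1$ and
character
\[
\psi_s=\tr+\Bigl(\frac sn-1\Bigr)\chi .
\]
Thus $\psi_s=\tr$ on $\fg_h$, and $\psi_s(E)=s$. Put
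\[
\langle q\rangle_s=(\widehat q\,u_s)(f),\qquad b(s)=\langle h\rangle_s .
\]
Evaluating $\xi^\vee\widehat q\,u_s$ at $f$ by each of the formulas
\eqref{fourier} gives
\begin{equation}\label{parts}
\langle(\xi f)\,q\rangle_s=\langle\xi q+\psi_s(\xi)\,q\rangle_s
\qquad(\xi\in\fg).
\end{equation}
Taking $\xi=E$ and $q=1,f,f^2,\dots$ we get
\begin{equation}\label{moments}
\langle f^k\rangle_s=(s)_k:=s(s+1)\cdots(s+k-1).
\end{equation}

\begin{proposition}\label{parity}
We have $b(-s)=(-1)^n\,b(s)$.
\end{proposition}

\begin{proof}
Let $h^\vee$ be the determinant of the frame $\xi^\vee$, scaled so that
$h^\vee(f)=1$. The Lie derivative along $\xi\in\fg$ multiplies
$\xi_1\wedge\dots\wedge\xi_{n-1}\wedge E$ by $\tr(\ad\xi)$. This polyvector is a
constant multiple of $h\,\partial_{x_1}\wedge\dots\wedge\partial_{x_n}$, so
$\tr\circ\ad=\chi-\tr$. The same computation on $V^\vee$ shows that $h^\vee$ has
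character $\tr\circ\ad-\tr=\chi-2\tr$. This equals $-\psi_{s+n}-\psi_{-s}$, whence
\begin{equation}\label{reflect}
(h^\vee u_{s+n})^{-1}=u_{-s}.
\end{equation}

Consider the differential operator $P=u_{s+n}^{-1}\circ\widehat h\circ u_s$, and
its formal adjoint $P^\dagger$ with respect to the volume form
$\mu=dy_1\wedge\dots\wedge dy_n/h^\vee$:
\[
P^\dagger=(-1)^n\,h^\vee u_s\circ\widehat h\circ(h^\vee u_{s+n})^{-1}.
\]
At $f$ the function $P(1)$ takes the value $b(s)$, and by \eqref{reflect} the
function $P^\dagger(1)$ takes the value $(-1)^nb(-s)$. We show that
$P(1)=P^\dagger(1)$.

The orbit map at $f$ identifies a neighbourhood of $f$ with a neighbourhood of
the identity in a Lie group, and the $\xi^\vee$ with the right-invariant fields.
The left-invariant fields give a second frame $\eta_1,\dots,\eta_n$, which
commutes with the first. Expand $P=\sum_Ia_I\eta^I$ in ordered monomials. By
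\eqref{fourier},
\[
[\xi^\vee,P]=(-\psi_{s+n}+\chi+\psi_s)(\xi)\,P=0,
\]
so the functions $a_I$ are constant. Each $\eta_i$ preserves the frame
$\xi^\vee$, hence also $\mu$, so $\eta_i^\dagger=-\eta_i$. Therefore
$P(1)=a_0=P^\dagger(1)$.
\end{proof}

\subsection{Tameness}

This subsection serves only to ensure that the canonical solution of the
Birkhoff problem is defined. Following \cite{Sab2}, a function on an affine
manifold $X$ is \emph{cohomologically tame} if it extends, along some open
embedding $j$ of $X$ in a quasi-projective variety $Y$, to a proper function
$z:Y\to\CC$ such that for each $c\in\CC$ the vanishing cycles
$\varphi_{z-c}(Rj_*\mathbb Q_X)$ are supported at finitely many points of $X$.

\begin{lemma}\label{tame}
The function $f_{|D_t}$ is cohomologically tame.
\end{lemma}

\begin{proof}
Let $X=\{h=t,\ f=z\}\subset V\times\CC$ be its graph, and $Y$ the closure of $X$ in
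$\PP^n\times\CC$. A point of $Y\smallsetminus X$ has the form $((0:v),c)$ with
$v\neq0$ and $h(v)=0$. Choose $\xi\in\fg_h$ with $(\xi f)(v)\neq0$. Linear vector
fields extend to $\PP^n$, and $1/\xi f$ extends near $(0:v)$ as
$x_0/(\xi f)(x)$. So the field
\[
\partial_z+\frac1{\xi f}\,\xi
\]
is holomorphic near our point and tangent to $\{x_0=0\}$. It annihilates $h$ and
$f-z$. Its flow therefore makes the pair $(Y,X)$ locally a product over the
$z$-line, and there are no vanishing cycles at this point. In $X$ they occur only
at the $n$ critical points.
\end{proof}

\section{The Gau\ss-Manin system and its Brieskorn lattice}\label{sec:GM}

We first show that $b$ determines the Brieskorn lattice, and use its roots to
write down a basis and a pairing. This already gives the data of a Frobenius
structure. The last two lemmas of the section compare these data with the other
possible choices.

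The \emph{Brieskorn lattice} and the \emph{Gau\ss-Manin system} of $f_{|D_t}$ are
\[
G_t=\frac{\Omega^{n-1}(D_t)[\theta]}{(\theta d-df\wedge)\,\Omega^{n-2}(D_t)[\theta]},
\qquad \bG_t=G_t[\theta^{-1}],
\]
where all forms are algebraic. The connection is given by the operator
$\delta=\theta\nabla_\theta$, which acts on representatives as
$\theta\partial_\theta+f/\theta$. It satisfies $\delta\theta=\theta(\delta+1)$. Let
$\alpha$ be the volume form $\iota_E(dx_1\wedge\dots\wedge dx_n)/h$ on $D_t$. In
$G_t$ we have
\begin{equation}\label{powers}
f^k\alpha=(\theta\delta)^k\alpha=\theta^k(\delta)_k\,\alpha .
\end{equation}

\begin{lemma}\label{free}
The classes $\alpha,f\alpha,\dots,f^{n-1}\alpha$ are a $\CC[\theta]$-basis of
$G_t$. The function $b$ is a monic polynomial of degree $n$, and
$\theta^nb(\delta)\alpha=t\alpha$.
\end{lemma}

\begin{proof}
The forms $q\,\iota_\xi\alpha$ with $q\in\CC[V]$ and $\xi\in\fg_h$ span
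$\Omega^{n-2}(D_t)$, and $\mathrm{Lie}_\xi\alpha=(\tr\xi)\alpha$. By Cartan's
formula, multiplication by $\alpha$ therefore identifies $G/(h-t)G$ with $G_t$,
where $G$ is the quotient of the $\CC[\theta]$-module $\CC[V][\theta]$ by the
relations
\[
(\xi f)\,q=\theta\,\bigl(\xi q+(\tr\xi)\,q\bigr)\qquad(\xi\in\fg_h,\ q\in\CC[V]).
\]
This is a graded $\CC[\theta,h]$-module, with $\deg\theta=1$. By \eqref{parts},
each functional $\langle\,\cdot\,\rangle_s$ descends to $G$ if we set $\theta=1$.

By lemma~\ref{coord}, $G/\theta G=\CC[f]$. So the $f^k$, $k\geq0$, span $G$ over
$\CC[\theta]$, by induction on the degree. They are independent: by
\eqref{moments}, a homogeneous relation $\sum c_k\theta^{m-k}f^k=0$ gives
$\sum c_k(s)_k=0$ for all $s$, so all $c_k$ vanish. Since
$h^af^k\equiv f^{an+k}$ modulo $\theta G$, the $h^af^k$ with $a\geq0$ and
$0\leq k<n$ are another $\CC[\theta]$-basis of $G$. This proves the first
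statement.

Now write $h=\sum_{k=0}^nc_k\theta^{n-k}f^k$ in $G$, with $c_n=1$. Then
$b(s)=\sum c_k(s)_k$ by \eqref{moments}, and $t\alpha=\theta^nb(\delta)\alpha$ by
\eqref{powers}.
\end{proof}

In what follows $\CC$ is ordered lexicographically, real part first.

\begin{definition}\label{defs}
\begin{enumerate}
\item A \emph{solution} of the Birkhoff problem is a subspace $W\subset G_t$ with
$G_t=W\otimes\CC[\theta]$ on which $\delta=\theta^{-1}B_0+B_\infty$ for some
$B_0,B_\infty\in\mathrm{End}(W)$. (It is the space of global sections of the
corresponding trivial bundle on $\PP^1$.)
\item A $\CC[\theta]$-basis $\omega_0,\dots,\omega_{n-1}$ of $G_t$, extended by
$\omega_{k+n}=t\omega_k$, is \emph{cyclic} if there are numbers $\nu_k=\nu_{k+n}$
with
\begin{equation}\label{cyclic}
\theta(\delta-\nu_k)\,\omega_k=\omega_{k+1}\qquad(k\in\ZZ).
\end{equation}
Put $\rho_k=\nu_k-k$, and call $\rho_0,\dots,\rho_{n-1}$ the \emph{roots} of the
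basis. The basis is \emph{ordered} if $\rho_{k+1}\leq\rho_k$, that is
$\nu_{k+1}\leq\nu_k+1$, for all $k\in\ZZ$.
\item A \emph{pairing} is a $\CC$-bilinear map
$S:\bG_t\times\bG_t\to\CC[\theta,\theta^{-1}]$ with
\[
S(\theta v,w)=\theta S(v,w)=-S(v,\theta w),\qquad
\theta\partial_\theta S(v,w)=S(\delta v,w)+S(v,\delta w),
\]
such that $\theta^{1-n}S$ restricts to a perfect $\CC[\theta]$-valued form on
$G_t$ which is symmetric modulo $\theta$. A solution $W$ is \emph{compatible}
with $S$ if $S(W,W)\subset\CC\,\theta^{n-1}$.
\end{enumerate}
\end{definition}

A cyclic basis spans a solution, with $B_0\omega_k=\omega_{k+1}$ and
$B_\infty\omega_k=\nu_k\omega_k$. If $g$ is a non-degenerate symmetric form on any
solution $W$, comparing powers of $\theta$ shows that $\theta^{n-1}g$ extends to a
pairing if and only if the $g$-adjoints satisfy
\begin{equation}\label{adjoint}
B_0^*=B_0,\qquad B_\infty+B_\infty^*=(n-1)\,\mathrm{Id}.
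\end{equation}

By proposition~\ref{parity}, the non-zero roots of $b$ come in pairs $\pm\rho$.
Replace each pair by $\pm(\rho-an)$, with $a\in\ZZ$ chosen so that
$-n/2\leq\rho-an\leq n/2$. Keep the zero roots, and call the resulting $n$
numbers the \emph{reduced roots} of $b$.

\begin{proposition}\label{basis}
There is an ordered cyclic basis whose roots are the reduced roots of $b$. The
formula
\[
S_0(\omega_k,\omega_l)=
\begin{cases}\theta^{n-1}&\text{if }k+l=n-1,\\0&\text{otherwise}\end{cases}
\qquad(0\leq k,l<n)
\]
defines a pairing.
\end{proposition}

\begin{proof}
The equations \eqref{cyclic} amount to
\begin{equation}\label{product}
\omega_k=\theta^k(\delta-\rho_0)\cdots(\delta-\rho_{k-1})\,\omega_0
\qquad(0\leq k\leq n).
\end{equation}
Any two families $(\theta^kp_k(\delta)\omega_0)_{0\leq k<n}$, with $p_k$ monic of
degree $k$, differ by a unitriangular matrix over $\CC[\theta]$. So by
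\eqref{powers} and lemma~\ref{free}, $\omega_0=\alpha$ and the roots of $b$ define
a cyclic basis. For the same reason, the roots of a cyclic basis may be permuted
at will, keeping $\omega_0$.

Since $t\neq0$, the shifted family $\omega_1,\dots,\omega_n$ is also a cyclic
basis. Its roots are $\rho_1+1,\dots,\rho_{n-1}+1,\rho_0+1-n$. Hence the following
move is allowed: lower any one root by $n$, then raise all roots by $1$.
Reduction lowers the $j$-th root of $b$ by $na_j$, for integers $a_j$ with
$\sum a_j=0$. Take $N\geq\max|a_j|$ and apply the move $N+a_j$ times to the $j$-th
root, for each $j$. There are $nN$ moves in all, so we arrive at the reduced
roots.

Number these so that $n/2\geq\rho_0\geq\dots\geq\rho_{n-1}\geq-n/2$. The basis is
then ordered, because $\rho_n=\rho_0-n$. By symmetry $\rho_k+\rho_{n-1-k}=0$, that
is,
\[
\nu_k+\nu_{n-1-k}=n-1 .
\]
This is the second condition in \eqref{adjoint} for $g=\theta^{1-n}S_0$. For the
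first, identify the span of the basis with $\CC[z]/(z^n-t)$ by
$\omega_k\mapsto z^k$. Then $B_0$ is multiplication by $z$, and $g(v,w)$ is the
coefficient of $z^{n-1}$ in $vw$.
\end{proof}

\begin{lemma}\label{unique}
All ordered cyclic bases span the same solution $W$, and $W$ is compatible with
every pairing.
\end{lemma}

\begin{proof}
Let $(\omega_k)$ and $(\tilde\omega_k)$ be two such bases, and let $p$ and
$\tilde p$ be the monic polynomials with their respective roots. The base change
has constant determinant, so the two matrices of $\delta$ have the same trace.
Hence the roots of $p$ and those of $\tilde p$ have the same sum.

Write $\bG_t=\bigoplus_{m=0}^{n-1}\bG^m$, where $\bG^m$ has the $\CC$-basis
$(\theta^{-j}\omega_{m+j})_{j\in\ZZ}$. The summands are stable under $\delta$ and
$\theta^{\pm n}$. Let $w\in\bG^m$ be a non-zero component of $\tilde\omega_0$. We
claim that $w\in\CC\,\omega_m$. After shifting the first basis we may assume
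$m=0$. By \eqref{product},
\[
t\theta^{-n}\omega_0=p(\delta)\,\omega_0,\qquad t\theta^{-n}w=\tilde p(\delta)\,w .
\]
The basis $e_j=\theta^{-j}\omega_j$ of $\bG^0$ satisfies
$e_{j+1}=(\delta-\rho_j)e_j$, so $\bG^0$ is a torsion-free $\CC[\delta]$-module of
rank one. Thus $w=r(\delta)\omega_0$ for a rational function $r\neq0$. Applying
$t\theta^{-n}$ gives
\[
\tilde p(s)\,r(s)=r(s+n)\,p(s).
\]
In each class modulo $n\ZZ$, the function $r(s+n)/r(s)$ has as many zeros as
poles, so $p$ and $\tilde p$ have equally many roots there. The non-increasing
sequences $(\rho_k)_{k\in\ZZ}$ and $(\tilde\rho_k)_{k\in\ZZ}$ therefore take each
value equally often, and $\tilde\rho_k=\rho_{k+a}$ for some $a\in\ZZ$. Such a shift
changes the sum of the roots by $-an$, so $a=0$. Then $\tilde p=p$, and $r$ is
periodic, hence constant. This proves the claim. So $\tilde\omega_0$, and likewise
every $\tilde\omega_k$, lies in the span $W$ of the $\omega_k$.

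Any pairing has the form $S_0(T\,\cdot\,,\,\cdot\,)$, where $T$ is a
$\CC[\theta]$-automorphism of $G_t$ commuting with $\delta$. Such a $T$ takes
ordered cyclic bases to ordered cyclic bases, so $TW=W$.
\end{proof}

The \emph{Kashiwara--Malgrange filtration} $\cV_\bullet$ of $\bG_t$ is the unique
increasing exhaustive filtration by finitely generated $\delta$-stable
$\CC[\theta^{-1}]$-modules, indexed by finitely many classes modulo $\ZZ$, such
that $\theta\cV_\beta=\cV_{\beta+1}$ and $\delta-\beta$ is nilpotent on
$\cV_\beta/\cV_{<\beta}$. The \emph{spectral numbers} are the jumps of the induced
filtration on $G_t/\theta G_t$. A solution $W'$ is a \emph{$V^+$-solution}
\cite[appendix B]{DS1} if for all $\beta$
\begin{gather}
G_t\cap\cV_\beta=(W'\cap\cV_\beta)\oplus(\theta G_t\cap\cV_\beta),\label{V}\\
B_0(W'\cap\cV_\beta)\subset\cV_{\beta+1},\qquad
(B_\infty-\beta)(W'\cap\cV_\beta)\subset\cV_{<\beta}.\label{Vplus}
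\end{gather}
It is a \emph{$(V^+,S)$-solution} if it is also compatible with $S$.

\begin{lemma}\label{Vfilt}
Given an ordered cyclic basis, assign to $\theta^j\omega_k$ the weight $\nu_k+j$.
Then $\cV_\beta$ is spanned by the $\theta^j\omega_k$ of weight at most $\beta$.
Hence $W$ is a $V^+$-solution, and $\nu_0,\dots,\nu_{n-1}$ are the spectral
numbers.
\end{lemma}

\begin{proof}
If $\theta^j\omega_k$ has weight $\beta$, then $\delta-\beta$ sends it to
$\theta^{j-1}\omega_{k+1}$, which has weight at most $\beta$. After $n$ steps
$(j,k)\mapsto(j-1,k+1)$ the weight has dropped by $n$. So the filtration by
weight is $\delta$-stable, and $\delta-\beta$ is nilpotent on its graded piece of
weight $\beta$. It clearly has the other defining properties of $\cV_\bullet$.
Conditions \eqref{V} and \eqref{Vplus}, and the spectrum, are read off from the
basis.
\end{proof}

\section{Frobenius structures}\label{sec:Frob}

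Let $M_t$ be the base germ of a semi-universal unfolding $F$ of $f_{|D_t}$, in
the sense of \cite[2.a]{DS1}. Thus $F$ deforms $f_{|D_t}$ on a large ball, its
critical space $C$ is finite over $M_t$, and $X\mapsto X(F)_{|C}$ identifies the
vector fields on $M_t$ with the functions on $C$. This gives $M_t$ a product
$\circ$, a unit field, and an Euler field, which corresponds to $F_{|C}$. A
Frobenius structure on $M_t$ is required to have this product and these fields.

An element of a solution is \emph{homogeneous} if it is an eigenvector of
$B_\infty$, and \emph{primitive} if it is a cyclic vector of $B_0$. Since $B_0$
induces multiplication by $f$ on $G_t/\theta G_t$, primitivity depends only on the
class of the element there, and not on the solution.

We quote two results, both also quoted in \cite{dGMS}.

\medskip\noindent
\textbf{Dubrovin's theorem} (\cite[lecture 3]{Dub},
\cite[th\'eor\`eme VII.4.2]{Sab1}). \emph{Let $W$ be an $n$-dimensional vector
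space with a non-degenerate symmetric form $g$ and endomorphisms $B_0,B_\infty$
satisfying \eqref{adjoint}. Suppose that $B_0$ has distinct eigenvalues
$z_1^o,\dots,z_n^o$, and that $\omega$ is an eigenvector of $B_\infty$ and a cyclic
vector of $B_0$. Then $(W,g,B_0,B_\infty,\omega)$ are the initial data of a unique
Frobenius structure on the germ $(\CC^n,z^o)$ whose idempotents are the
$\partial_{z_i}$ and whose Euler field is $\sum z_i\partial_{z_i}$.}

\medskip\noindent
\textbf{The canonical solution} (\cite{Sab2}, \cite[appendix B]{DS1}). \emph{For a
cohomologically tame function on an affine manifold, duality defines a pairing
$S$ on the Gau\ss-Manin system, and Hodge theory singles out a
$(V^+,S)$-solution $W^{can}$.}

\medskip\noindent
The second is used only for the last sentence of the following theorem.

\begin{theorem}\label{main}
Let $D$ be a linear free divisor, $f$ an $\mathcal R_h$-finite linear form and
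$t\neq0$. Then $G_t$ has an ordered cyclic basis and a pairing. Let $(\omega_k)$
be any such basis and $S$ any pairing.
\begin{enumerate}
\item The span $W$ of the $\omega_k$ is a $(V^+,S)$-solution. Every $\omega_k$ is
primitive and homogeneous for $W$, and defines a Frobenius structure on $M_t$.
\item Suppose that $\nu_k$ is the smallest spectral number. Then $\omega_k$ lies
in every $(V^+,S)$-solution $W'$, is primitive and homogeneous for $W'$, and
defines with it a Frobenius structure on $M_t$. In particular this holds for the
duality pairing and $W'=W^{can}$.
\end{enumerate}
\end{theorem}

\begin{proof}
A basis and a pairing exist by proposition~\ref{basis}.

The critical points of $f_{|D_t}$ are non-degenerate, so $C$ consists of $n$
copies of $M_t$. If $z_1,\dots,z_n$ are the critical values of $F$, then
$X(F)_{|C}=(Xz_1,\dots,Xz_n)$. Hence the $z_i$ are coordinates on $M_t$, the
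idempotents are the $\partial_{z_i}$, and the Euler field is
$\sum z_i\partial_{z_i}$. At the base point the $z_i$ are the $n$-th roots of $t$,
which are the eigenvalues of $B_0$ for any solution. By \eqref{adjoint} and
Dubrovin's theorem, applied with $g=\theta^{1-n}S$, every primitive homogeneous
element of a solution compatible with $S$ thus defines a Frobenius structure on
$M_t$.

(i) The space $W$ is a $(V^+,S)$-solution by lemmas~\ref{unique} and~\ref{Vfilt}.
We have $B_\infty\omega_k=\nu_k\omega_k$, and the vectors
$B_0^j\omega_k=\omega_{k+j}$, $0\leq j<n$, are a basis of $W$.

(ii) Put $\beta=\nu_k$. By lemma~\ref{Vfilt} and minimality,
$\theta G_t\cap\cV_\beta=0$ and $G_t\cap\cV_{<\beta}=0$. So \eqref{V} gives
$\omega_k\in W'$, and \eqref{Vplus} gives $B_\infty\omega_k=\beta\omega_k$ in $W'$.
Primitivity was shown in (i). Finally, $W^{can}$ is defined by lemma~\ref{tame}.
\end{proof}

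\begin{remark}
In the notation of \cite{dGMS} one has $\tau=\theta^{-1}$ and
$\partial_\tau=-\theta\delta$. Their basis $\underline\omega^{(3)}$ is constructed
to satisfy exactly the conditions saying that
$\omega_k=(-1)^k\omega^{(3)}_{k+1}$, $0\leq k<n$, is an ordered cyclic basis.
Moreover $W=H^0(\PP^1,\widehat G_t)$ and
$W^{can}=H^0(\PP^1,\widehat G^{can}_t)$. So theorem~\ref{main} contains both parts
of \cite[theorem 5.1]{dGMS}, the first without its hypothesis that the smallest
spectral number be simple.
\end{remark}

\section{Examples}\label{sec:ex}

By proposition~\ref{basis} and lemma~\ref{Vfilt}, the spectral numbers are
$\rho_k+k$, where $\rho_0\geq\dots\geq\rho_{n-1}$ are the reduced roots of $b$. The
following two computations agree with \cite[section 6]{dGMS}.

\medskip\noindent
\textbf{The normal crossing divisor.} Take $h=n^nx_1\cdots x_n$ and
$f=x_1+\dots+x_n$. Then $u_s=(y_1\cdots y_n)^{-s/n}$ and $b(s)=s^n$. The spectrum
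is $(0,1,\dots,n-1)$.

\medskip\noindent
\textbf{A non-reductive divisor.} Take $h=\frac{27}4x_1(x_1x_3-x_2^2)$ and
$f=x_1+x_3$. The algebra $\fg_h$ is spanned by
$x_1\partial_{x_2}+2x_2\partial_{x_3}$ and
$2x_1\partial_{x_1}-x_2\partial_{x_2}-4x_3\partial_{x_3}$. The second field has
trace $-3$, so the twist by the trace in $\psi_s$ matters here. One finds
\[
u_s=y_3^{\,s/3-1}\bigl(y_1y_3-\tfrac14y_2^2\bigr)^{1/2-2s/3},\qquad
b(s)=s\bigl(s^2-\tfrac9{16}\bigr).
\]
The spectrum is $(\frac34,1,\frac54)$.

\medskip
The last $h$ is, up to a constant, the product of the leading principal minors
of a symmetric $2\times2$ matrix. For $3\times3$ matrices the spectrum given in
\cite{dGMS} is $(2,\frac52,2,3,\frac52,3)$. Its minimum is not simple, so the
first part of the original theorem does not apply. By theorem~\ref{main}, all
six basis elements nevertheless define Frobenius structures.

\end{document}
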